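\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rep}[2]{\overset{#1}{#2}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Prices, Trees and Tight Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tight guarantees of a symmetric function $\W$ are its unimprovable bounds of the form $\sum_i g(x_i)$. Bogomolnaia and Moulin prove three theorems about them when $\W$ is super or submodular. On the side opposite to the Unanimity share, 1) two Stand Alone guarantees bracket all the others, 2) the rank-separable functions are those admitting every simple guarantee, and they admit no other, 3) strictly modular two person problems are solved by an integral formula.

We give short, self-contained proofs of all three at full strength. The largest gain is in the second theorem. A rank-separable commons is an assignment problem, its tight guarantees come from prices on the jobs, and a spanning tree of indifferent types identifies each of them.
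\end{abstract}

\section{Introduction and the punchline}

A group of $n$ agents, with types $x_i$ in $[L,H]$, must divide a cost or benefit $\W(x)$. What can we promise an agent who knows only her own type? A floor $g(x_i)$ on her share can be honoured if $\sum_i g(x_i)\leq \W(x)$ at every profile. It is \textit{tight} if no higher floor has this property. Ceilings are defined likewise.

Bogomolnaia and Moulin \cite{BM} introduce these guarantees and prove three theorems. Their Theorem 4.1, announced in their abstract with two companion Propositions, locates the extreme tight guarantees of any super or submodular function. Their Theorems 6.1 and 7.1 list all tight guarantees in two classes of problems. Theorem 6.1 has the longest proof, and it is the only one of the three to give a full list for any number of agents. We reprove all these results without using any lemma of \cite{BM}.

\paragraph{The punchline}
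Suppose $\W$ is supermodular and $\W(x)=\sum_k w_k(x^k)$, where $x^k$ is the $k$-th largest type. Read $w_k(t)$ as the cost of job $k$ to type $t$. Then $\W(x)$ is the least cost of giving one job to each agent. Attach to the jobs prices summing to zero, and let each type pick its cheapest job. The resulting cost is a feasible floor, and every feasible floor lies below one of this kind.

If the floor is tight, every job is picked by some type. As the interval of types is connected, we can then find $n-1$ types, each indifferent between two cheapest jobs, that link the jobs in a tree. Whichever job the $n$-th agent picks, these $n-1$ types can fill the other jobs at no loss. This is what it means for the guarantee to be \textit{simple}.

\subsection{Overview of the proofs}

Section 2 runs this argument in an example, and Section 3 has the definitions. In \cite{BM} all three theorems rest on a preliminary semicontinuity argument, showing that a tight guarantee is continuous and binds somewhere for every type. We do not need it.

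Section 4 proves their Theorem 4.1 from one observation: subtracting the low Stand Alone guarantee makes $\W$ increasing. The two Propositions follow with no induction on $n$ and no derivatives.

Section 5 proves their Theorem 6.1. The original proof moves each profile along a path of elementary jumps, analyses the contact set rank by rank, and obtains the converse by two inductions on $n$. A single lemma about trees replaces the first two arguments. The converse becomes a four term identity and a telescoping sum.

Section 6 proves their Theorem 7.1 by applying the usual incentive compatibility lemma to $g$ and to its conjugate. This replaces a parametrisation of the contact curve, a change of variables and a discussion of four cases.

The Appendix proves one routine lemma, and an extension to multi-dimensional types that the three theorems do not use.

\subsection{Related literature}

\paragraph{Guarantees}
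The three Theorems below and Propositions 4.1, 4.2 are due to \cite{BM}; we know of no other complete proof of the Theorems. As noted there, statement $i)$ of Theorem 4.1 is in Strulovici and Weber \cite{SW}. The device of raising $g$ at a single type, in our proof of statement $iii)$, is the one \cite{BM} use for monotonic functions (their Lemma 3.1). We only add that it applies to every supermodular function after a subtraction. The inequality behind Proposition 4.1 is a case of Lorentz's rearrangement inequality \cite{Lo}, and our proof is in the spirit of Topkis \cite{To}. The serial rule is from \cite{MS}.

\paragraph{Assignment and prices}
Pricing jobs is the classical dual of the assignment problem \cite{SS}. Writing an ordered weighted sum as an assignment problem is standard in optimisation (\cite{CG}; see \cite{NPRT} for explicit duals). Trees that supply a matching whichever vertex is removed are the linkage trees of \cite{SZ}, used for the tropical Cramer rule in \cite{RST}. Prices that accommodate any choice of a last agent appear in rent division with a secretive roommate \cite{FHM}. Our contribution is to apply these ideas to tight guarantees.

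\paragraph{Incentives and transport}
Lemma 6.2 is the familiar description of incentive compatibility under single crossing (\cite{Ro}, \cite{MiSe}). Averaging a function with its conjugate is a known device, both for tight spans of metrics and in symmetric optimal transport; for these subjects see \cite{Dr} and \cite{GM}.

\section{An example: one chore}

Types in $[0,H]$ are disutilities for a chore that one agent must do, so $\W(x)=\min_i x_i$. Fix a number $p$ and offer two options: stay idle and pay $\frac1n p$, or do the chore and collect $\frac{n-1}{n}p$. The better option costs type $t$
\[
h_p(t)=\min\{\tfrac1n p,\ t-\tfrac{n-1}{n}p\}.
\]
Payments balance when exactly one agent works, so $\sum_i h_p(x_i)\leq\W(x)$.

Any feasible floor $g$ satisfies $\sum_i g(x_i)\leq x_n$, an inequality in which the variables are separated. With $p=n\sup g$ it gives $g\leq h_p$, so a tight floor is some $h_p$. If $p<0$ or $p>H$, one option is never chosen and $h_0$ or $h_H$ improves on $h_p$. If $p\in[0,H]$, type $p$ is indifferent between the two options. Whichever one type $t$ takes, $n-1$ agents of type $p$ can fill the remaining positions. So $h_p$ binds at $(t,p,\dots,p)$ for all $t$, and is tight.

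\section{Guarantees and their slack}

Fix $n\geq2$, $\X=[L,H]$ and a continuous symmetric function $\W$ on $\X^n$. We write $\rep{k}{t}$ for $k$ copies of type $t$. The words increasing and decreasing are used in the weak sense.

\head{Definition 3.1}\textit{The slack of a function $g:\X\to\mathbb{R}$ is $\W_g(x)=\W(x)-\sum_i g(x_i)$. Its zeros are the contact profiles of $g$. We call $g$ a lower guarantee if $\W_g\geq0$, and an upper guarantee if $\W_g\leq0$. The tight ones are the pointwise maximal lower guarantees, forming the set $\G^-$, and the pointwise minimal upper guarantees, forming $\G^+$.}

\head{Definition 3.2}\textit{The Unanimity share is $una(t)=\frac1n\W(\rep{n}{t})$. For $c\in\X^{n-1}$ set}
\[
g_c(t)=\W(t,c)-\frac1n\sum_{\ell=1}^{n-1}\W(c_\ell,c).
\]
\textit{If $g_c$ is a guarantee it is called simple. The Stand Alone functions $g_L$ and $g_H$ correspond to $c=(\rep{n-1}{L})$ and $c=(\rep{n-1}{H})$.}

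\head{Lemma 3.1}$i)$ \textit{A lower guarantee is tight if each type appears in a contact profile.}

\noindent$ii)$ \textit{We have $\W_g(t,c)=0$ for all $t$ if and only if $g=g_c$. So $g_c$ is tight whenever it is a lower guarantee.}

\head{Proof}$i)$ If $g'\geq g$ is a lower guarantee and $x$ a contact profile of $g$, then $\sum_i g'(x_i)\leq\W(x)=\sum_i g(x_i)$. Hence $g'(x_i)=g(x_i)$ for all $i$.

$ii)$ The condition says that $g=\W(\cdot,c)-S$ with $S=\sum_\ell g(c_\ell)$. Given the first equation, the second reads $nS=\sum_\ell\W(c_\ell,c)$. $\blacksquare$

\section{Semi-modular commons}

\head{Definition 4.1}\textit{The function $\W$ is supermodular if for all $s<t$, $s'<t'$ and $z\in\X^{n-2}$}
\begin{equation}
\W(s,t',z)+\W(t,s',z)\leq\W(s,s',z)+\W(t,t',z),\label{sm}
\end{equation}
\textit{and strictly so if these inequalities are strict. It is submodular if $-\W$ is supermodular, and semi-modular in either case.}\medskip

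By (\ref{sm}) the gain from raising one coordinate, hence also several, increases in the other coordinates. The terms in $g$ cancel in (\ref{sm}), so every slack $\W_g$ inherits (strict) supermodularity.

We state everything for supermodular functions. The submodular statements of \cite{BM} follow by changing $(\W,g)$ to $(-\W,-g)$, which exchanges lower and upper guarantees. We also use the \textit{reflection} $t\to L+H-t$ of all types. It preserves supermodularity and tightness, and exchanges $g_L$ with $g_H$.

\subsection{Unanimity}

\head{Proposition 4.1}(\cite{BM}, Proposition 4.1) \textit{If $\W$ is supermodular, $\G^+=\{una\}$.}

\head{Proof}The slack $U$ of $una$ is continuous and vanishes on the diagonal. Among its maximisers take one with the largest sum of coordinates. If it has the form $(s,t,z)$ with $s<t$, then $2U(s,t,z)\leq U(s,s,z)+U(t,t,z)$ makes $(t,t,z)$ a maximiser with a larger sum. So it is diagonal, and $U\leq0$. Finally, every upper guarantee is above $una$, as the diagonal profiles show. $\blacksquare$

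\subsection{The Stand Alone bracket}

\head{Theorem 4.1}(\cite{BM}, Theorem 4.1) \textit{Let $\W$ be supermodular and $g\in\G^-$.}

\noindent$i)$ \textit{Both $g_L$ and $g_H$ are in $\G^-$.}

\noindent$ii)$ \textit{$g(L)=una(L)$ if and only if $g=g_L$, and $g(H)=una(H)$ if and only if $g=g_H$.}

\noindent$iii)$ \textit{The difference $g-g_L$ increases and $g-g_H$ decreases.}

\noindent$iv)$ \textit{If $g\neq g_L,g_H$, then $g_H(L)<g(L)<g_L(L)$ and $g_L(H)<g(H)<g_H(H)$.}

\head{Proof}By reflection it is enough to prove the claims about $g_L$. Let $V$ be its slack. Raising one coordinate leaves $V$ at zero when the others are at $L$. By supermodularity, $V$ is therefore increasing on $\X^n$. So $V\geq V(\rep{n}{L})=0$, and Lemma 3.1 gives $i)$.

Now $f=g-g_L$ is a tight lower guarantee of $V$. Suppose $s<t$ and $f(s)>f(t)$. Define $\tilde f$ by raising the value at $t$ to $f(s)$. If $x'$ is the profile $x$ with each $t$ replaced by $s$, then
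\[
\textstyle\sum_i\tilde f(x_i)=\sum_i f(x_i')\leq V(x')\leq V(x).
\]
This contradicts tightness and proves $iii)$.

Two distinct tight lower guarantees are not comparable. So if $g\neq g_L$ the increasing function $f$ takes both signs, and $f(L)<0<f(H)$. As $g_L(L)=una(L)$, this gives both $ii)$ and $iv)$. $\blacksquare$

\subsection{The serial rules}

Label the agents so that $x_1\leq\dots\leq x_n$, and write $x\wedge t$ for the profile $x$ with all types capped at $t$. The increasing serial rule divides $\W(x)$ into the shares
\begin{equation}
\varphi_i(x)=\frac{\W(x\wedge x_1)}{n}+\sum_{j=2}^{i}\frac{\W(x\wedge x_j)-\W(x\wedge x_{j-1})}{n-j+1}.\label{ser}
\end{equation}
The decreasing serial rule is its reflection.

\head{Proposition 4.2}(\cite{BM}, Proposition 4.2) \textit{If $\W$ is supermodular, the smallest and largest shares of type $t$ are $g_L(t)$ and $una(t)$ under the increasing serial rule. They are $g_H(t)$ and $una(t)$ under the decreasing one.}

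\head{Proof}Replacing $\W$ by $\W_g$ in (\ref{ser}) gives $\varphi_i(x)-g(x_i)$. For $g=g_L$ all terms are non negative, because $V$ is non negative and increasing. For $g=una$ the first term is zero. In the $j$-th term set $s=x_{j-1}$ and raise the first $j-1$ types to $s$. Supermodularity gives
\[
U(x\wedge x_j)-U(x\wedge s)\leq U(\rep{j-1}{s},\rep{n-j+1}{x_j})-U(\rep{n}{s})\leq0.
\]
So $g_L(x_i)\leq\varphi_i(x)\leq una(x_i)$. As the shares sum to $\W(x)$, these bounds are reached at the contact profiles $(t,\rep{n-1}{L})$ and $(\rep{n}{t})$ respectively. Reflection gives the second claim. $\blacksquare$

\section{Rank-separable commons}

Write $x^1\geq\dots\geq x^n$ for the coordinates of $x$ in decreasing order.

\head{Definition 5.1}\textit{The function $\W$ is rank-separable if $\W(x)=\sum_k w_k(x^k)$ for some continuous functions $w_1,\dots,w_n$ on $\X$.}

\head{Theorem 5.1}(\cite{BM}, Theorem 6.1) \textit{A supermodular function $\W$ is rank-separable if and only if $g_c$ is a lower guarantee for every $c\in\X^{n-1}$. In that case $\G^-=\{g_c:c\in\X^{n-1}\}$.}

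\subsection{Jobs, prices and trees}

\head{Lemma 5.1}\textit{If $\W$ is rank-separable and supermodular, each difference $d_k=w_{k+1}-w_k$ increases, and}
\begin{equation}
\W(x)=\min\Big\{\sum_k w_k(y_k): y\text{ is a reordering of }x\Big\}.\label{as}
\end{equation}

\head{Proof}With $s'=s$, $t'=t$ and $z=(\rep{k-1}{H},\rep{n-k-1}{L})$, inequality (\ref{sm}) reads $d_k(s)\leq d_k(t)$. If $y_k<y_{k+1}$, swapping these two coordinates lowers the sum in (\ref{as}) by $d_k(y_{k+1})-d_k(y_k)\geq0$. Finitely many such swaps put $y$ in decreasing order. $\blacksquare$\medskip

We call the indices $k$ \textit{jobs}. To \textit{reprice} is to add to the functions $w_k$ constants summing to zero, which leaves $\W$ unchanged. Whatever the prices, (\ref{as}) shows that the \textit{envelope}
\[
h=\min_k w_k
\]
is a lower guarantee. Say that type $t$ \textit{likes} job $k$ if $w_k(t)=h(t)$.

\head{Lemma 5.2}\textit{Assume (\ref{as}). Take a tree on the $n$ jobs and a vector $c\in\X^{n-1}$ such that $c_\ell$ likes both ends of the $\ell$-th edge, for each $\ell$. Then $h=g_c$.}

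\head{Proof}Give type $t$ a job it likes, and root the tree at this job. Give each $c_\ell$ the end of its edge farther from the root. Each job is given out exactly once, to a type that likes it. So (\ref{as}) implies $\W(t,c)\leq h(t)+\sum_\ell h(c_\ell)$. This is an equality because $h$ is a lower guarantee. As $t$ is arbitrary, Lemma 3.1 gives $h=g_c$. $\blacksquare$

\subsection{Proof of Theorem 5.1}

In Steps 1 and 2 we assume that $\W$ is rank-separable.

\head{Step 1}\textit{Every $g_c$ is in $\G^-$.} Order $c$ so that $c_1\geq\dots\geq c_{n-1}$, and reprice so that $d_k(c_k)=0$ for all $k$. As $d_j$ increases, $d_j(c_k)\leq0$ for $j\leq k$ and $d_j(c_k)\geq0$ for $j\geq k$. Thus $c_k$ likes jobs $k$ and $k+1$. Lemma 5.2, applied to the path $1,2,\dots,n$, gives $g_c=h$. So $g_c$ is a lower guarantee, and it is tight by Lemma 3.1.

\head{Step 2}\textit{Every $g\in\G^-$ is some $g_c$.} By (\ref{as}) we have $\sum_k(w_k-g)(x_k)\geq0$ for \textit{all} $x\in\X^n$, ordered or not. Hence the numbers $\inf(w_k-g)$ are finite and their sum is non negative. Reprice so that they all equal the same $m\geq0$. Then $g+m\leq h$, and tightness forces $g=h$ and $m=0$.

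Each $w_k-h$ is now continuous with infimum zero, so the set $Z_k$ of types liking job $k$ is closed and non empty. Join jobs $j$ and $k$ when $Z_j$ meets $Z_k$. This graph is connected, for otherwise $\X=\bigcup_k Z_k$ would split into two disjoint non empty closed sets. Take a spanning tree and, for each edge $jk$, a type in $Z_j\cap Z_k$. By Lemma 5.2 these types form a vector $c$ with $g=g_c$.

\head{Step 3}\textit{If every $g_c$ is a lower guarantee, $\W$ is rank-separable.} Fix $s\leq t$ and $z\in\X^{n-2}$, and let $D$ be the slack of $g_c$ for $c=(s,z)$. By supermodularity
\[
D(L,t,z)+D(s,s,z)\leq D(L,s,z)+D(s,t,z).
\]
The first term is non negative and the other three are zero, so equality holds. Cancelling the terms in $g_c$,
\begin{equation}
\W(s,t,z)-\W(L,t,z)=\W(s,s,z)-\W(L,s,z).\label{cap}
\end{equation}
In words, the gain from raising one agent from $L$ to $s$ does not change if another agent's higher type is lowered to $s$.

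Start at $(\rep{n}{L})$ and raise the agents, one at a time, to $x^1,x^2,\dots,x^n$. By $k-1$ uses of (\ref{cap}) the $k$-th gain is $w_k(x^k)$, where
\[
w_k(s)=\W(\rep{k}{s},\rep{n-k}{L})-\W(\rep{k-1}{s},\rep{n-k+1}{L}).
\]
These functions are continuous and $\W(x)=\W(\rep{n}{L})+\sum_k w_k(x^k)$. Absorb the constant in $w_1$. $\blacksquare$

\subsection{Types that are not ordered}

Lemma 5.2 and Step 2 never compare two types. So the list of tight guarantees survives in any assignment problem, for instance when a type is a vector of $n$ job costs.

\head{Proposition 5.1}\textit{Let $\X$ be a compact connected metric space, and define $\W$ by (\ref{as}) from arbitrary continuous functions $w_1,\dots,w_n$. Then $\G^-=\{g_c:c\in\X^{n-1}\}$.}

\head{Proof}in Section 8.1.

\section{Two person commons}

Here $n=2$, and $\W$ is strictly supermodular and continuously differentiable. The \textit{contact correspondence} of $g$ is $t\to\{y:\W_g(t,y)=0\}$.

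\head{Definition 6.1}\textit{A correspondence $\gamma$ from $\X$ to $\X$ is admissible if its values are non empty, its graph is closed and symmetric, and it is decreasing: $s<t$ implies $\min\gamma(s)\geq\max\gamma(t)$.}\medskip

These are the correspondences of Lemma 7.2 in \cite{BM}. The further properties listed there are automatic.

\head{Lemma 6.1}\textit{An admissible $\gamma$ is a decreasing function with its jumps filled in: its values are intervals, all but countably many are singletons, $H\in\gamma(L)$ and $L\in\gamma(H)$. It has a unique fixed point $a$, which is an end-point of $\gamma(a)$.}

\head{Proof}in Section 8.2.\medskip

Selections of $\gamma$ are monotonic and agree outside a countable set, so the integrals below are well defined.

\head{Lemma 6.2}\textit{For $\gamma$ admissible and $f:\X\to\mathbb{R}$, the following are equivalent:}

\noindent$a)$ $f(t)-f(s)=\int_s^t\partial_1\W(r,\gamma(r))\,dr$ \textit{for all $s,t$;}

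\noindent$b)$ $f(t)-f(s)\leq\W(t,y)-\W(s,y)$ \textit{for all $s,t$ and $y\in\gamma(s)$.}

\head{Proof}Let $y\in\gamma(s)$. As $\partial_1\W(r,\cdot)$ increases, the integrand is at most $\partial_1\W(r,y)$ for $r>s$, and at least that for $r<s$. So $a)$ implies $b)$.

Under $b)$ the function $f$ is Lipschitz, so it is the integral of its almost everywhere derivative. Also $s$ minimises $\W(\cdot,y)-f$, so $f'(s)=\partial_1\W(s,y)$ at each interior point where $f'$ exists. This gives $a)$. $\blacksquare$

\head{Theorem 6.1}(\cite{BM}, Theorem 7.1) $i)$ \textit{If $\gamma$ is admissible with fixed point $a$, then $\G^-$ contains}
\begin{equation}
g(t)=una(a)+\int_a^t\partial_1\W(r,\gamma(r))\,dr.\label{int}
\end{equation}
$ii)$ \textit{If $g\in\G^-$, its contact correspondence $\gamma$ is admissible and (\ref{int}) holds. Moreover $g$ equals $una$ at $a$ and nowhere else.}

\head{Proof}For $g$ bounded above define $g^*(t)=\inf_y\{\W(t,y)-g(y)\}$. This is a Lipschitz function, because $\W$ is.

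$i)$ Property $b)$ for $g$, with the symmetry of $\gamma$ and $\W$, says that
\begin{equation}
g^*(s)=\W(s,y)-g(y)\quad\text{whenever }y\in\gamma(s).\label{conj}
\end{equation}
Subtracting this from $g^*(t)\leq\W(t,y)-g(y)$ shows that $g^*$ satisfies $b)$, hence $a)$. Thus $g^*-g$ is constant. By (\ref{conj}) we have $g^*(a)=\W(a,a)-g(a)=g(a)$, so $g^*=g$. Therefore $g$ is a lower guarantee, and it is tight by (\ref{conj}) and Lemma 3.1.

$ii)$ A lower guarantee satisfies $g\leq una$, so $g^*$ is defined, and $g\leq g^*$. Both $g(s)+g^*(t)$ and $g^*(s)+g(t)$ are at most $\W(s,t)$, so $\frac12(g+g^*)$ is a lower guarantee. Tightness gives $g=g^*$. Hence $g$ is continuous and the infimum defining $g^*$ is attained. So $\gamma$ has non empty values and a closed symmetric graph.

Two contact profiles $(s,s')$ and $(t,t')$ with $s<t$ and $s'<t'$ would give $\W_g(s,t')+\W_g(t,s')<0$, by strict supermodularity. Thus $\gamma$ is decreasing, hence admissible. Property $b)$ is just $\W_g(t,y)\geq0=\W_g(s,y)$, so $a)$ holds. Finally $g(t)=una(t)$ means $t\in\gamma(t)$, that is $t=a$. $\blacksquare$

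\section{Questions that stay open}

\head{Q1}\textit{Three or more agents.} In \cite{BM} the authors ask for an analogue of formula (\ref{int}) when $n\geq3$. Our proof does not supply one: Lemma 6.2 needs the partners of different types to be ordered.

\head{Q2}\textit{Several objects per agent.} They also ask about multi-dimensional types, in particular for several objects with additive utilities. Proposition 5.1 describes $\G^-$ when each agent takes exactly one job. It says nothing about bundles.

\section{Appendix: two remaining proofs}

\subsection{Proposition 5.1}

Lemmas 3.1 and 5.2 and Step 2 apply unchanged. It remains to check that each $g_c$ is a lower guarantee:
\[
\sum_{i=1}^n\W(x_i,c)\leq\W(x)+\sum_{\ell=1}^{n-1}\W(c_\ell,c).
\]
We use K\H{o}nig's theorem \cite{Ko}: the edges of a finite bipartite multigraph with all degrees equal to $n$ can be partitioned into $n$ perfect matchings.

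Superpose optimal assignments for the $n$ terms on the right. On one side of the graph put the $n$ jobs. On the other put one vertex for each index $\ell$ of $c$, and a single vertex for all the $x_i$. Every degree is $n$; note that $c_\ell$ appears twice in $(c_\ell,c)$ and once in each of the other $n-2$ such profiles. Each of the $n$ perfect matchings contains the edge of exactly one $x_i$, so it is an assignment for $(x_i,c)$ and costs at least $\W(x_i,c)$. Their total cost is the right hand side. $\blacksquare$

\subsection{Lemma 6.1}

The argument is essentially that of \cite{BM}. By symmetry each type $y$ belongs to some $\gamma(s)$. If $y$ is strictly between two points of $\gamma(t)$, monotonicity forces $s=t$. So the values are intervals. Their interiors are disjoint, so only countably many are not singletons. Taking $y=H$, monotonicity gives $H\in\gamma(L)$, and then $L\in\gamma(H)$. As the graph is closed, the left and right limits of any selection at $t$, where defined, are $\max\gamma(t)$ and $\min\gamma(t)$.

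The closed sets $\{t:\max\gamma(t)\geq t\}$ and $\{t:\min\gamma(t)\leq t\}$ cover $\X$ and contain $L$ and $H$ respectively. They share a point $a$, and $a\in\gamma(a)$. A second fixed point would contradict monotonicity. If $\gamma(a)$ contains some $y<a$, then $a\in\gamma(y)$, and monotonicity gives $a=\max\gamma(a)$. $\blacksquare$

\end{document}
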